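\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\PLCP}{\textsc{P-LCP}}
\newcommand{\PPLCP}{\textsc{Promise-P-LCP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{P-Matrix LCPs with Random Signs:\\ A Worst-Case to Average-Case Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the P-matrix Linear Complementarity Problem (\PLCP) under random
signs. An adversary chooses an instance of order $n$. Each complementary pair
is then required, independently, to be non-negative with probability
$(1+\eps)/2$, and non-positive otherwise. The case $\eps=1$ is the worst-case
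problem, while for $\eps=0$ a classical analysis of Todd gives a quadratic
expected number of pivots.

We show that the transition between these regimes occurs at
$\eps=n^{-1/2+o(1)}$. Our main result is a worst-case to average-case reduction:
for every fixed $\delta>0$, solving the problem with inverse-polynomial
probability at bias $n^{-1/2+\delta}$ is as hard as solving every P-matrix LCP.
At bias $O(\sqrt{\log n/n})$, polynomially many pivots suffice with high
probability. For the pivoting algorithm we determine the whole trade-off, up
to a logarithmic factor in the exponent. We also show that the $2^n$ central
paths of an instance, one for each choice of signs, form the joint spectrum of
explicit commuting sparse symmetric matrices.

We do not settle the worst-case complexity of \PLCP.
\end{abstract}

\section{Introduction}

\textbf{The P-matrix LCP.}
Fearnley, Gordon, Mehta and Savani~\cite{FGMS18} introduced the classes
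$\mathsf{EOPL}$ and $\mathsf{UniqueEOPL}$ to capture two problems, \PLCP{} and
the computation of fixpoints of contraction maps. They conjectured that the
promise versions of both are hard for $\mathsf{UniqueEOPL}$.

Much of this picture has since been resolved. We now know that
$\mathsf{EOPL}=\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$~\cite{FGHS,GHJ}.
Contraction fixpoints can be approximated in polynomial time in the
$\ell_\infty$ norm, by a result of OpenAI (see~\cite{Fea26}), and in every fixed
$\ell_p$ norm~\cite{DFZ,FK}. For \PLCP, neither a polynomial-time algorithm nor
$\mathsf{UniqueEOPL}$-hardness is known.

\medskip\noindent\textbf{Random signs.}
An LCP asks for vectors $x$ and $w=Mx+q$ such that each pair $(x_i,w_i)$ is
complementary and non-negative. If $M$ is a P-matrix, we may instead require
any chosen set of pairs to be non-positive, and the result is again a P-matrix
LCP. Every instance therefore belongs to a family of $2^n$ instances, indexed by
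sign vectors.

A uniformly random member of this family is easy, whatever $M$ and $q$
are~\cite{Todd}. This suggests a route to the worst case: extend the analysis to
signs that are biased towards $+1$, and then increase the bias. We determine
how far this can go without solving the worst-case problem outright.

\medskip\noindent\textbf{Our contribution.}
Write $D_\eps$ for the distribution on $\{-1,1\}^n$ with independent
coordinates of mean $\eps$. We prove three statements, which together show that
the relevant parameter is $\eps^2n$.
\begin{itemize}
\item Every P-matrix LCP of order $\Theta(\eps^2n/\log n)$ can be embedded in
one of order $n$, in a way that survives signs drawn from $D_\eps$. So the
problem at bias $n^{-1/2+\delta}$ is as hard as the worst case
(Theorem~\ref{thm:main}). This is our main result.
\item With high probability, a standard pivoting algorithm needs only
$O(n^2e^{\eps^2n})$ pivots (Theorem~\ref{thm:upper}).
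\item On some instances, that algorithm needs $2^{\Omega(\eps^2n/\log n)}$
pivots with constant probability (Theorem~\ref{thm:lower}).
\end{itemize}
So a polynomial-time algorithm for signs that are flipped with probability
$49.9\%$ would solve all P-matrix LCPs. In the other direction, a proof of the
hardness conjecture of~\cite{FGMS18} would apply to these almost uniform signs,
although uniform signs are easy.

Our last result is structural. We attach a vector in $\mathbb R^{2^n}$ to each
of the $2^n$ central paths of an instance. These vectors are orthogonal, and
they are the common eigenvectors of matrices that can be read off from the
tableaux (Theorem~\ref{thm:spectrum}).

These results fall short of deciding whether \PLCP{} is polynomial-time
solvable or hard for $\mathsf{UniqueEOPL}$, and they give no faster worst-case
algorithm.

\medskip\noindent\textbf{Related work.}
Sign-invariant models were used to analyse pivoting algorithms by
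Todd~\cite{Todd}, Adler and Megiddo~\cite{AM}, and Adler, Karp and
Shamir~\cite{AKS}. The case $\eps=0$ of Theorem~\ref{thm:upper} is Todd's
quadratic bound, and the algorithm is the variable-dimension method of Van der
Heyden~\cite{VdH}. We include the counting argument for completeness, and add
only a change of measure. Our reduction builds a reliable component from
unreliable ones by majority, an idea that goes back to von Neumann~\cite{vN}.
Our task is to do this while keeping every principal minor positive. Our lower
bound uses the same kind of doubling as Murty's exponential
examples~\cite{Murty}.

In the worst case, interior-point methods for \PLCP{} are polynomial in the
handicap of the matrix, which can be exponentially large~\cite{KMNY}. Ma,
V\'egh and Vladu~\cite{MVV} recently improved this dependence from linear to a
square root. \PLCP{} also reduces to finding the sink of a unique sink
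orientation~\cite{SW}. For general orientations this takes $n^{\Omega(\log n)}$
queries~\cite{BDM}, but that bound is not known to say anything about LCPs.

\section{LCPs with Signs}\label{sec:model}

For $B\subseteq[n]$, let $M_B$ be the principal submatrix of $M$ indexed by
$B$, with $\det M_\emptyset=1$. We call $M$ a \emph{P-matrix} if $\det M_B>0$
for every $B$. In \PPLCP{} we are given a rational P-matrix $M$ and a rational
vector $q$, and we must find $x\ge0$ and $w=Mx+q\ge0$ with $x_iw_i=0$ for all
$i$. We use two standard facts~\cite{CPS}.
\begin{enumerate}
\item[(P1)] $M$ is a P-matrix if and only if $x=0$ is the only vector with
$x_i(Mx)_i\le0$ for all $i$.
\item[(P2)] If $M$ is a P-matrix, then the LCP has exactly one solution for
every $q$, and this solution is continuous in $q$.
\end{enumerate}

\begin{definition}[$\sigma$-solution]
For $\sigma\in\{-1,1\}^n$, a $\sigma$-solution of $(M,q)$ is a pair $(x,w)$ with
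\[
w=Mx+q,\qquad x_iw_i=0,\qquad \sigma_ix_i\ge0,\qquad \sigma_iw_i\ge0
\qquad(i\in[n]).
\]
\end{definition}

Let $\Sigma=\diag(\sigma)$. Then $(x,w)$ is a $\sigma$-solution exactly when
$(\Sigma x,\Sigma w)$ solves the ordinary LCP $(\Sigma M\Sigma,\Sigma q)$. The
matrices $M$ and $\Sigma M\Sigma$ have the same principal minors, so (P2) also
holds for $\sigma$-solutions.

A set $B\subseteq[n]$ determines a \emph{basis}. Its basic variables are $x_i$
for $i\in B$ and $w_i$ for $i\notin B$, and the other $n$ variables are
non-basic. The \emph{tableau} of $B$ expresses the basic variables as affine
functions of the non-basic ones. Setting the non-basic variables to zero gives
the \emph{basic solution} of $B$.

\section{Small Bias}\label{sec:upper}

The pivoting algorithm enforces the pairs one at a time. At the start of stage
$j$, the first $j-1$ pairs satisfy their conditions and $x_j=\dots=x_n=0$. If
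$w_j$ has the wrong sign, the algorithm moves $x_j$ in direction $\sigma_j$
until $w_j=0$. On the way, it pivots whenever this is needed to keep the first
$j-1$ pairs satisfied. Ties are broken lexicographically.

A pivot in stage $j$ can occur for only one choice of
$\sigma_1,\dots,\sigma_j$, and there are at most $(j-1)2^{j-1}$ possible pivots
before the last one. So for uniform signs the stage is short on average.
Comparing $D_\eps$ with $D_0$ gives the following theorem, which is proved in
Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
Let $M$ be a P-matrix of order $n$, let $q\in\mathbb R^n$, and let
$\sigma\sim D_\eps$. If $\eps=0$, the algorithm finds the $\sigma$-solution in
at most $n(n+1)/4$ expected pivots. For all $\eps\in[0,1]$ and $\beta\in(0,1)$,
it uses at most $n^2e^{\eps^2n}/\beta^2$ pivots with probability at least
$1-\beta$.
\end{theorem}

\section{The Worst-Case to Average-Case Reduction}\label{sec:main}

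\textbf{Overview.}
Fix a large number $R$. We use one complementary pair $(a,b)$ as a filter with
input $u=a-b$ and output $a/R-Rb$. If the sign of the pair is $+1$, the filter
divides positive inputs by $R$ and multiplies negative inputs by $R$. If the
sign is $-1$, it does the opposite. In series, a wrong filter therefore cancels
a correct one.

We replace each pair of the original instance by $m$ filters in series. If
their signs sum to $h$, the chain computes
\[
\phi_h(u)=\begin{cases}R^{-h}u&\text{if }u\ge0,\\ R^{h}u&\text{if }u<0.\end{cases}
\]
For $h\ge1$, the curve $w=-\phi_h(x)$ is very close to the two non-negative
half-axes, which is the original complementarity condition. Hence a majority of
correct signs in each chain suffices to recover the solution. The new matrix is
a P-matrix because no filter can reverse the sign of its input.

The construction is given in Appendix~\ref{app:main}, where we prove the
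following lemma.

\begin{lemma}\label{lem:embed}
Given a P-matrix LCP $(M,q)$ of order $k$ and an integer $m\ge1$, we can
construct a P-matrix LCP $(N,r)$ of order $km$, with pairs indexed by
$[k]\times[m]$, that has the following property. If $\sum_j\sigma_{ij}\ge1$ for
every $i$, then the solution of $(M,q)$ can be computed from the
$\sigma$-solution of $(N,r)$. Both steps take time polynomial in $m$ and the
size of $(M,q)$.
\end{lemma}

For $\sigma\sim D_\eps$, Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:hoeffding}
\Pr\Bigl[\,\textstyle\sum_j\sigma_{ij}\le0\text{ for some }i\Bigr]\le k\,e^{-\eps^2m/2}.
\end{equation}
So $m=O(\eps^{-2}\log k)$ is enough, and we obtain our main theorem.

\begin{theorem}\label{thm:main}
Fix $\delta,c>0$. Let $\eps(n)\in[n^{-1/2+\delta},1]$ be rational and computable
in time polynomial in $n$. Suppose that a randomized polynomial-time algorithm
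finds the $\sigma$-solution of every P-matrix LCP of order $n$ with probability
at least $n^{-c}$, over $\sigma\sim D_{\eps(n)}$ and its own coins. Then
\PPLCP{} can be solved in expected polynomial time.
\end{theorem}

\section{A Lower Bound for Pivoting}\label{sec:lower}

Theorem~\ref{thm:main} is a reduction, so it does not rule out any algorithm
unconditionally. For the algorithm of Section~\ref{sec:upper} we can say more.
We apply the filters to a triangular LCP that composes $k$ folding maps. Each
map still folds its interval in two as long as its chain has a correct majority.
Appendix~\ref{app:lower} gives the details, and proves the following.

\begin{theorem}\label{thm:lower}
Let $n\ge3$ and $\eps\in(0,1]$, and suppose that
$k=\lfloor\eps^2n/(8\ln n)\rfloor\ge1$. There is a P-matrix LCP of order $n$ on
which, for $\sigma\sim D_\eps$, the pivoting algorithm makes at least $2^{k-1}$
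pivots with probability at least $(1-1/n)/2$.
\end{theorem}

\section{The $2^n$ Central Paths}\label{sec:spectrum}

In a non-degenerate instance, each basis solves the LCP for exactly one sign
vector. We now show that this bijection has an analogue in the interior. For
$\mu>0$ and a sign vector $\sigma$, there is a unique point $(x^\sigma,w^\sigma)$
with
\[
w^\sigma=Mx^\sigma+q,\qquad x^\sigma_iw^\sigma_i=\mu,\qquad \sgn x^\sigma_i=\sigma_i
\qquad(i\in[n]).
\]
This is the existence and uniqueness of the central path~\cite{KMNY}, applied to
$(\Sigma M\Sigma,\Sigma q)$. Define a vector indexed by the bases by
\[
\psi^\sigma_B=\sqrt{\det M_B}\;\prod_{i\in B}\frac{x^\sigma_i}{\sqrt\mu}.
\]
Let $\nu_j$ denote the non-basic variable of pair $j$ at the basis $B$. Using
the tableau of $B$, write $x_i=c_i(B)+\sum_jT_{ij}(B)\nu_j$. (If $i\notin B$,
this just says that $x_i=\nu_i$.) Define a $2^n\times2^n$ matrix $X_i$ by
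\[
(X_i)_{B,B}=c_i(B),\qquad
(X_i)_{B,B\triangle\{j\}}=T_{ij}(B)\sqrt{\frac{\mu\det M_B}{\det M_{B\triangle\{j\}}}},
\]
with all other entries zero. Each row has at most $n+1$ non-zero entries, and
they are determined by one tableau. We prove the following in
Appendix~\ref{app:spectrum}.

\begin{theorem}\label{thm:spectrum}
For every P-matrix $M$, every $q$ and every $\mu>0$, the vectors $\psi^\sigma$
form an orthogonal basis of $\mathbb R^{2^n}$, and
$X_i\psi^\sigma=x^\sigma_i\psi^\sigma$ for all $i$ and $\sigma$. Hence
$X_1,\dots,X_n$ are symmetric and commute. The central path of the original LCP
corresponds to the only $\psi^\sigma$ that is entrywise positive.
\end{theorem}

\section{Open Problems}

The main question remains the worst-case complexity of \PLCP. By
Theorem~\ref{thm:main}, a randomized polynomial-time algorithm would follow from
this apparently weaker statement.

\begin{conjecture}
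For some $\delta>0$, the $\sigma$-solution of every P-matrix LCP can be found in
polynomial time with inverse-polynomial probability when
$\sigma\sim D_{n^{-1/2+\delta}}$.
\end{conjecture}

The proof of Theorem~\ref{thm:upper} uses the fact that a basic variable changes
sign at most once along a line. General unique sink orientations have no such
structure. Can the sink of every uniformly reoriented unique sink orientation
nevertheless be found in polynomial time? A negative answer would identify a
computational property that separates LCPs from their combinatorial
abstraction.

Finally, we do not know an algorithmic use of Theorem~\ref{thm:spectrum}. The
obstacle is that the matrices $X_i$ can have exponentially large entries.

\begin{thebibliography}{99}\small
\bibitem{AKS} I.~Adler, R.~Karp, R.~Shamir. A simplex variant solving an $m\times d$ linear program in $O(\min(m^2,d^2))$ expected number of pivot steps. \emph{J. Complexity}, 1987.
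\bibitem{AM} I.~Adler, N.~Megiddo. A simplex algorithm whose average number of steps is bounded between two quadratic functions of the smaller dimension. \emph{J. ACM}, 1985.
\bibitem{BDM} J.~Balig\'acs, Y.~Disser, N.~Mosis. Finding the sink of an acyclic unique sink orientation takes superpolynomial time. arXiv:2612.37748.
\bibitem{CPS} R.~Cottle, J.-S.~Pang, R.~Stone. \emph{The Linear Complementarity Problem}. SIAM, 2009.
\bibitem{DFZ} C.~Daskalakis, G.~Farina, B.~H.~Zhang. Polynomial-time computation of $\ell_p$-contraction fixed points for even $p$. arXiv:2607.23863.
\bibitem{FK} C.~Fan, J.~Kim. Polynomial-time fixed-point computation in every fixed $\ell_p$ norm. arXiv:2612.20066.
\bibitem{Fea26} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.
\bibitem{FGHS} J.~Fearnley, P.~Goldberg, A.~Hollender, R.~Savani. The complexity of gradient descent: CLS $=$ PPAD $\cap$ PLS. \emph{J. ACM}, 2023.
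\bibitem{FGMS18} J.~Fearnley, S.~Gordon, R.~Mehta, R.~Savani. End of potential line. arXiv, 2018.
\bibitem{GHJ} M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, R.~Tao. Further collapses in TFNP. \emph{CCC}, 2022.
\bibitem{KMNY} M.~Kojima, N.~Megiddo, T.~Noma, A.~Yoshise. \emph{A Unified Approach to Interior Point Algorithms for Linear Complementarity Problems}. Springer, 1991.
\bibitem{MVV} H.~Ma, L.~V\'egh, A.~Vladu. Newton steps are faster for linear complementarity problems. arXiv:2611.07815.
\bibitem{Murty} K.~Murty. Computational complexity of complementary pivot methods. \emph{Math. Programming Study}, 1978.
\bibitem{SW} A.~Stickney, L.~Watson. Digraph models of Bard-type algorithms for the linear complementarity problem. \emph{Math. Oper. Res.}, 1978.
\bibitem{Todd} M.~Todd. Polynomial expected behavior of a pivoting algorithm for linear complementarity and linear programming problems. \emph{Math. Programming}, 1986.
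\bibitem{VdH} L.~Van der Heyden. A variable dimension algorithm for the linear complementarity problem. \emph{Math. Programming}, 1980.
\bibitem{vN} J.~von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}, 1956.
\end{thebibliography}

\appendix

\section{The Algorithm and Proofs for Section~\ref{sec:upper}}\label{app:upper}

\textbf{Breaking ties.}
We replace $q$ by $q(\eta)=q+(\eta,\eta^2,\dots,\eta^n)$, where $\eta>0$ is
sufficiently small and does not depend on $\sigma$. The algorithm treats $\eta$
symbolically. A non-zero linear functional evaluated at $q(\eta)$ is a non-zero
polynomial in $\eta$. Hence $q(\eta)$ is not in the span of any $n-1$ columns of
$[I\mid-M]$, and so:
\begin{itemize}
\item[(ND)] every solution of $w=Mx+q(\eta)$ has at least $n$ non-zero
coordinates.
\end{itemize}
A basis that gives the $\sigma$-solution for all small $\eta$ also gives it for
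$\eta=0$.

\medskip\noindent\textbf{Stage $j$.}
For $B\subseteq[j-1]$, let $L_B(t)$ be the solution in which $x_j=t$ and all
other non-basic variables of $B$ are zero. For $i<j$, let $y^B_i(t)$ be the basic
variable of pair $i$ at $L_B(t)$. This is an affine function of $t$.

Only $n+1$ coordinates of $L_B(t)$ can be non-zero, so by (ND) at most one of
them vanishes for any given $t$. In particular $y^B_i(0)\ne0$, and so $y_i^B$ has
at most one zero.

Say that $B$ is \emph{valid at $t$} if $\sigma_iy_i^B(t)\ge0$ for all $i<j$. The
values of $t$ at which $B$ is valid form a closed interval. Apply (P2) to the
leading principal submatrix of order $j-1$. It shows that some basis is valid at
every $t$, that all valid bases give the same point $z(t)$, and that $z$ is
continuous. Along $L_B$ the variable $w_j$ has slope
$\det M_{B\cup\{j\}}/\det M_B>0$. So $w_j$ is a strictly increasing function
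along $z(t)$, and it takes all real values.

The stage starts with a basis that is valid at $t=0$. If $\sigma_jw_j>0$, the
stage ends at once. Otherwise we move $t$ in direction $\sigma_j$ until $w_j=0$,
and then make a \emph{final pivot} that adds $j$ to the basis. In both cases the
first $j$ pairs now satisfy their conditions.

Suppose that $y_i^B$ vanishes at some $t^*$ on the way. All other basic
variables are non-zero at $t^*$, so only $B$ and $B\triangle\{i\}$ can be valid
near $t^*$. Since $B$ is not valid beyond $t^*$, the basis $B\triangle\{i\}$ is
valid on an interval beyond $t^*$. We pivot to it, and call this the
\emph{pivot $(j,B,i)$}. For rational data, every pivot takes polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The pivot $(j,B,i)$ occurs at most once in a run, and only at the unique zero
$t^*$ of $y_i^B$. If it occurs, then
\begin{itemize}
\item $\sigma_j=\sgn t^*$,
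\item $\sigma_l=\sgn y_l^B(t^*)$ for all $l<j$ with $l\ne i$, and
\item $\sigma_i=\sgn y_i^B(0)$, because $B$ is valid just before $t^*$ and
$y_i^B$ has constant sign between $0$ and $t^*$.
\end{itemize}
So under $D_0$ this pivot has probability at most $2^{-j}$. There are
$(j-1)2^{j-1}$ choices of $(B,i)$. The final pivot has probability $1/2$, since
the value of $w_j$ at $t=0$ does not depend on $\sigma_j$. Hence the total number
$P$ of pivots satisfies
\[
\mathbb E_{D_0}P\le\sum_{j=1}^n\Bigl(\frac{j-1}2+\frac12\Bigr)=\frac{n(n+1)}4\le n^2.
\]
The density of $D_\eps$ with respect to $D_0$ is $\prod_i(1+\eps\sigma_i)$, and
its second moment under $D_0$ is $(1+\eps^2)^n\le e^{\eps^2n}$. By the
Cauchy--Schwarz and Markov inequalities,
\[
\Pr_{D_\eps}[P>K]\le\Bigl(e^{\eps^2n}\Pr_{D_0}[P>K]\Bigr)^{1/2}
\le\bigl(n^2e^{\eps^2n}/K\bigr)^{1/2}.
\]
Taking $K=n^2e^{\eps^2n}/\beta^2$ completes the proof.
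\end{proof}

\section{The Full Reduction and Proofs for Section~\ref{sec:main}}\label{app:main}

\textbf{The construction.}
Let $M$ be a P-matrix of order $k$, and let $R>1$. For $i\in[k]$ and $j\in[m]$,
consider the linear equations
\begin{equation}\label{eq:system}
u_{i0}=x_i,\qquad
u_{i,j-1}=a_{ij}-b_{ij},\qquad
u_{ij}=\frac{a_{ij}}R-Rb_{ij},\qquad
(Mx+q)_i+u_{im}=0.
\end{equation}
We first check that the vector $a$ determines all other variables. Eliminating
$b_{ij}$ gives $u_{ij}=Ru_{i,j-1}-(R-R^{-1})a_{ij}$, and so
\[
u_{im}=R^mx_i-(Ca)_i,\qquad\text{where}\quad
(Ca)_i=(R-R^{-1})\sum_{j=1}^mR^{m-j}a_{ij}.
\]
The matrix $M+R^mI$ is non-singular by (P1), so the last equation
of~\eqref{eq:system} gives
\[
x=(M+R^mI)^{-1}(Ca-q).
\]
The variables $u$ and $b$ then follow. Hence~\eqref{eq:system} is equivalent to
$b=Na+r$, together with affine formulas for $x$ and $u$. Here $N$ does not depend
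on $q$, and $r$ is linear in $q$. For integer $R$, all of these can be computed
in time polynomial in $m$, $\log R$ and the size of $(M,q)$. The new LCP is
$(N,r)$, with complementary pairs $(a_{ij},b_{ij})$.

\begin{lemma}\label{lem:P}
$N$ is a P-matrix.
\end{lemma}
\begin{proof}
Suppose that $b=Na$ and $a_{ij}b_{ij}\le0$ for all $i,j$. Extend $(a,b)$ to a
solution of~\eqref{eq:system} with $q=0$. The numbers $a_{ij}$ and $-b_{ij}$ are
both non-negative or both non-positive. Therefore $u_{i,j-1}$ and $u_{ij}$ have
the same sign, and they vanish only if $a_{ij}=b_{ij}=0$.

It follows that $x_i(Mx)_i=-x_iu_{im}\le0$ for all $i$. By (P1) we have $x=0$.
Then every $u_{ij}$ is zero, and so $a=0$. A second application of (P1) shows
that $N$ is a P-matrix.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $(a,b)$ be the $\sigma$-solution of $(N,r)$, and let
$h_i=\sum_j\sigma_{ij}$. The corresponding vector $x$ satisfies
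$(Mx+q)_i=-\phi_{h_i}(x_i)$ for all $i$.
\end{lemma}
\begin{proof}
Fix $i,j$, and put $u=u_{i,j-1}$. If $\sigma_{ij}u\ge0$, then complementarity and
the sign conditions force $(a_{ij},b_{ij})=(u,0)$, and so $u_{ij}=u/R$. Otherwise
they force $(a_{ij},b_{ij})=(0,-u)$, and so $u_{ij}=Ru$. In both cases
$u_{ij}=R^{-\sigma_{ij}\sgn u}\,u$. The sign of $u$ is the same along the whole
chain, so $u_{im}=\phi_{h_i}(x_i)$. The lemma follows from the last equation
of~\eqref{eq:system}.
\end{proof}

\noindent\textbf{Recovering the solution.}
By scaling $M$ and $q$ by a common denominator, we may assume that they are
integral, with entries of absolute value at most $U$. Put $\Delta=k!\,U^k$. This
bounds every $k\times k$ minor of $[I\mid-M\mid q]$. We choose $R=4k\Delta^3$,
which has polynomially many bits.

\begin{lemma}\label{lem:round}
Suppose that $w=Mx+q$ satisfies $w_i=-\phi_{h_i}(x_i)$, with $h_i\ge1$ for all
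$i$. Then the basic solution of $B=\{i:x_i\ge0\}$ solves the LCP $(M,q)$.
\end{lemma}
\begin{proof}
Let $y$ and $\nu$ be the vectors of basic and non-basic variables of $B$ at the
point $(x,w)$. If $i\in B$, then $y_i=x_i\ge0$ and $\nu_i=w_i=-R^{-h_i}x_i$. If
$i\notin B$, then $y_i=w_i>0$ and $\nu_i=x_i=-R^{-h_i}w_i$. Thus $y\ge0$ and
$\|\nu\|_\infty\le\|y\|_\infty/R$.

Write the tableau of $B$ as $y=\bar y+A\nu$, so that $\bar y$ lists the basic
variables of the basic solution. By Cramer's rule, every entry of $\bar y$ and
$A$ has absolute value at most $\Delta$, and every non-zero entry of $\bar y$ has
absolute value at least $1/\Delta$. Hence
\[
\|y\|_\infty\le\Delta+k\Delta\|y\|_\infty/R,
\]
which gives $\|y\|_\infty\le2\Delta$. For each $i$ we then have
\[
\bar y_i=y_i-(A\nu)_i\ge-\frac{2k\Delta^2}R>-\frac1\Delta.
\]
So $\bar y\ge0$, as required.
\end{proof}

Lemma~\ref{lem:embed} follows from Lemmas~\ref{lem:P}, \ref{lem:chain}
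and~\ref{lem:round}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a constant $n_0$ such that $ne^{-n^\delta/2}\le n^{-c}/2$ for all
$n\ge n_0$. Given an instance of order $k$, apply Lemma~\ref{lem:embed} with
$m=\max(k^{\lceil1/\delta\rceil},n_0)$, and put $n=km$. Then $n$ is polynomial in
$k$, and $k\le n^\delta$. Therefore
\[
\eps(n)^2m\ge n^{2\delta}/k\ge n^\delta.
\]
By~\eqref{eq:hoeffding}, a vector $\sigma\sim D_{\eps(n)}$ violates the
hypothesis of Lemma~\ref{lem:embed} with probability at most $n^{-c}/2$.

Draw $\sigma$, run the assumed algorithm on $(N,r,\sigma)$, decode its output,
and check whether the result solves $(M,q)$. One trial takes expected polynomial
time and succeeds with probability at least $n^{-c}/2$. Repeating until the check
passes solves $(M,q)$ in expected polynomial time.
\end{proof}

\section{The Proof for Section~\ref{sec:lower}}\label{app:lower}

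\textbf{The instance.}
For a parameter $t$, define
\[
v_0=t-1,\qquad w_i=x_i+v_{i-1},\qquad v_i=6(v_{i-1}+2x_i)-1\qquad(i\in[k]).
\]
Eliminating the $v_i$ gives $w=Mx+q+td$, where $M$ is lower triangular with unit
diagonal, and hence a P-matrix. Apply the construction of
Appendix~\ref{app:main} with $R=2$ and $m=\lfloor(n-1)/k\rfloor$. It gives
$b=Na+r+tr'$, where $N$ is a P-matrix by Lemma~\ref{lem:P}.

Our instance consists of $n-1-km$ independent padding pairs $(p,p+1)$, then the
pairs $(a_{ij},b_{ij})$, and finally the pair $(t,t-2)$. Its matrix is block
triangular, with diagonal blocks $I$, $N$ and $1$. So it is a P-matrix.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $1\le k\le n/8$, we have $m\ge n/(2k)$, and so $\eps^2m/2\ge2\ln n$.
By~\eqref{eq:hoeffding}, with probability at least $1-1/n$ every $h_i$ is at least
$1$. Independently, the last sign is $+1$ with probability at least $1/2$. Assume
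that both events occur. In stage $n$ the algorithm then moves $t$ from $0$ to
$2-\eta^n$, while keeping all other pairs satisfied.

First consider this path for $\eta=0$. Lemma~\ref{lem:chain} gives
$x_i+\phi_{h_i}(x_i)=-v_{i-1}$. Hence $x_i$ and $v_{i-1}$ have opposite signs.
Solving separately for $v_{i-1}\ge0$ and $v_{i-1}<0$ gives
\[
v_{i-1}+2x_i=\lambda_i|v_{i-1}|,\qquad
\lambda_i=\frac{2^{h_i}-1}{2^{h_i}+1}\ge\frac13.
\]
Therefore $v_i=6\lambda_i|v_{i-1}|-1$.

We claim that there are $2^i+1$ increasing values of $t$ in $[0,2]$ at which
$v_i$ is alternately at most $-1$ and at least $1$, in one order or the other.
For $i=0$, take $t=0$ and $t=2$. Given such values for $v_{i-1}$, we have
$v_i\ge1$ at each of them. Between two consecutive values $v_{i-1}$ vanishes
somewhere, and at that point $v_i=-1$. This proves the claim.

By the claim and continuity, there are $2^{k-1}+1$ increasing values of $t$ in
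$(0,2)$ at which $x_k$ is non-zero with alternating signs. Since
$x_k=a_{k1}-b_{k1}$, the non-zero member of the pair $(a_{k1},b_{k1})$ alternates
as well. By the continuity in (P2), the same is true for all sufficiently small
$\eta>0$. So the algorithm changes basis between any two consecutive values, and
it makes at least $2^{k-1}$ pivots.
\end{proof}

\section{The Proof for Section~\ref{sec:spectrum}}\label{app:spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $(x,w)$ and $(x',w')$ be the points for two different sign vectors
$\sigma,\sigma'$, and put $E=\diag(x_ix_i'/\mu)$. From $w_i=\mu/x_i$ and
$w_i'=\mu/x_i'$ we get
\[
x-x'=-E(w-w')=-EM(x-x').
\]
Since $x\ne x'$, the matrix $I+EM$ is singular. Expanding its determinant in
principal minors gives
\[
0=\det(I+EM)=\sum_B\det M_B\prod_{i\in B}\frac{x_ix_i'}\mu
=\langle\psi^\sigma,\psi^{\sigma'}\rangle.
\]
The $2^n$ vectors are non-zero, since $\psi^\sigma_\emptyset=1$. So they form an
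orthogonal basis.

Now fix $\sigma$ and $B$, and evaluate all variables at $(x^\sigma,w^\sigma)$.
Replacing $B$ by $B\triangle\{j\}$ multiplies $\prod_{i\in B}(x_i/\sqrt\mu)$ by
$x_j/\sqrt\mu$ if $j\notin B$, and by $\sqrt\mu/x_j=w_j/\sqrt\mu$ if $j\in B$. In
both cases the factor is $\nu_j/\sqrt\mu$. Hence
\[
\nu_j\,\psi^\sigma_B=\sqrt{\frac{\mu\det M_B}{\det M_{B\triangle\{j\}}}}\;
\psi^\sigma_{B\triangle\{j\}}.
\]
Multiplying $x_i=c_i(B)+\sum_jT_{ij}(B)\nu_j$ by $\psi^\sigma_B$ now gives
$x_i^\sigma\psi^\sigma_B=(X_i\psi^\sigma)_B$.

So the matrices $X_i$ are diagonal in a common orthogonal basis, which means that
they are symmetric and commute. Finally, $\psi^\sigma_B$ has sign
$\prod_{i\in B}\sigma_i$, so $\psi^\sigma$ is positive exactly when every
$\sigma_i$ is $+1$.
\end{proof}

\end{document}
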